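\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=31mm]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\Minv}{\mathcal{M}_{\mathrm{inv}}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\title[A short proof of the Bauer--Poulsen dichotomy]{Relative Property (T), ergodic joinings, and a short proof of the Bauer--Poulsen dichotomy}
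\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ibarlucía's dichotomy for the invariant measures of a transitive permutation group $G$ on a countable set $\cS$.

The theorem assumes that point stabilizers have relative Property (T) in the closure $\cl{G}$. It asserts that for every compact metrizable $K$ with at least two points, the simplex $\Minv(K^\cS)$ is Bauer when $\cl{G}$ has Property (T) and Poulsen when it does not. The original proof goes through the model theory of affine logic. Ours uses the signs of a Gaussian process and the Krein--Milman theorem.

The same argument characterizes the Poulsen case for all transitive groups. We also give a transitive example whose simplex is neither Bauer nor Poulsen.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Whether a countable group has Kazhdan's Property (T) can be read from the set of shift-invariant probability measures on $2^G$. This was discovered by Glasner and Weiss:

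\begin{thm*}[\cite{GW}]
For a countable group $G$, the simplex $\Minv(2^G)$ is Bauer when $G$ has Property (T), and Poulsen when it does not.
\end{thm*}

Here a metrizable Choquet simplex is called \emph{Bauer} if its set of extreme points is closed, and \emph{Poulsen} if that set is dense and the simplex is not a singleton. All Poulsen simplices are affinely homeomorphic \cite{LOS}.

Exchangeability theory leads to the more general simplices $\Minv(K^\cS)$, where $G$ permutes a countable set $\cS$ and $K$ is compact and metrizable. Austin \cite{Austin} showed that the isometries of the infinite discrete cube give the Poulsen simplex, in contrast with the classical examples of de Finetti, Aldous and Hoover. In response to Austin's questions about the general case, Ibarlucía proved the following result \cite[Thm.~1.1]{Iba}. The purpose of this note is to prove it directly.

\begin{thm}[Ibarlucía; see Section~\ref{sec:main}]
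\label{thm:main}
Let $G\leq\Sym(\cS)$ act transitively on the countable set $\cS$, with point stabilizer $H$, and write $\cl{G}$, $\cl{H}$ for the closures under pointwise convergence. Suppose that the pair $(\cl{G},\cl{H})$ has Property (T), and let $K$ be a compact metrizable space with $|K|>1$.
\begin{enumerate}
\item If $\cl{G}$ has Property (T), then $\Minv(K^\cS)$ is Bauer.
\item If it does not, then $\Minv(K^\cS)$ is Poulsen, and is not Bauer.
\end{enumerate}
\end{thm}

For $|K|=1$ the simplex is a point, and so is Bauer.

In \cite{Iba} this is derived from a dichotomy for Robinson theories in affine logic, which rests on direct integral decompositions of existentially closed models and on the theory built in \cite{BIT}. We neither use nor reprove those model-theoretic results. Beyond basic measure theory and Hilbert space geometry, we need only the two textbook facts stated in Section~\ref{sec:prelim}.

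\subsection*{Splicing without weak mixing}

The substance of the theorem is (ii). Following Glasner and Weiss, one tries to approximate a mixture of two ergodic measures $\mu_0,\mu_1$ by splicing. One samples $x^0$ from $\mu_0$ and $x^1$ from $\mu_1$, and lets a random, almost constant configuration $z\in 2^\cS$ decide which of the two is copied at each site. In \cite{GW} and \cite[\S4]{Austin}, $z$ is independent of $(x^0,x^1)$, and its law is taken weakly mixing so that the outcome is ergodic. As explained in \cite[\S1]{Iba}, running this argument for $\cl{G}$ calls for a version of a theorem of Bekka and Valette \cite{BV} that is not available for closed permutation groups.

We give up independence and couple $z,x^0,x^1$ by an \emph{arbitrary} ergodic joining. The outcome is then automatically ergodic. The independence we need comes back in the limit: there $z$ is constant, so its value defines an invariant event, and conditioning on an invariant event cannot change an ergodic marginal. Thus the law of $z$ only has to be ergodic. Such a law is easy to find, because what we ask of it can be expressed by one affine inequality, which holds at an extreme point as soon as it holds anywhere.

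\subsection*{Sources of the ideas}

The splicing map, and the reduction of density to convexity, come from \cite{GW,Austin}. That almost invariant sets in an ergodic system are asymptotically independent of fixed sets goes back to Schmidt and to Jones--Schmidt \cite{JS}. Abért and Weiss \cite{AW} used this principle to reprove the Glasner--Weiss theorem for countable groups, working in an ergodic action that weakly contains all the others. Their proof is the closest precedent for Section~\ref{sec:joinings}, where a limit of joinings takes the place of that action.

Signs of Gaussian variables were used to produce almost invariant sets by Connes and Weiss \cite{CW}. The conclusion of our Section~\ref{sec:gaussian} is also reached in \cite[\S4]{Iba}, from the same first step (Lemma~\ref{lem:A}). There the representation is split into weakly mixing and compact parts, and the compact case is handled by a point realization and the choice of an ergodic component. We observe that on $2^\cS$ such a choice can be made for every representation, which removes both the case distinction and the point realization. Finally, part (i) is due to Glasner--Weiss \cite{GW} and Evans--Tsankov \cite{ET}. We include a proof, which is essentially the one in \cite[\S3]{Iba}.

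Appendix~\ref{sec:beyond} is not needed for Theorem~\ref{thm:main}. It records what the argument gives without relative Property (T), and shows that this hypothesis cannot be dropped from the theorem.

\section{Preliminaries: invariant measures and unitary representations}
\label{sec:prelim}

\subsection{Invariant measures}

Let a group $G$ act by homeomorphisms on a compact metrizable space $X$. The set $\Minv(X)$ of invariant Borel probability measures is convex, compact and metrizable in the weak$^*$ topology. A measure $\mu\in\Minv(X)$ is \emph{ergodic} if every Borel set that is invariant modulo null sets is null or conull. Equivalently, the space $L^2_0(\mu)$ of square-integrable functions of mean zero has no non-zero invariant vector. Continuous equivariant maps clearly send ergodic measures to ergodic measures.

\begin{fact}[{\cite[Ch.~12]{Phelps}}]
\label{fact:simplex}
If $\Minv(X)$ is non-empty, it is a Choquet simplex, and a measure in it is extreme if and only if it is ergodic.
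\end{fact}

\begin{fact}[Krein--Milman]
\label{fact:KM}
A non-empty compact convex subset of a Hausdorff locally convex space is the closed convex hull of its extreme points. In particular it has an extreme point, and a continuous affine function that exceeds a number $c$ somewhere on the set does so at an extreme point.
\end{fact}

From now on $\cS$ is a countable set, $G$ is a subgroup of $\Sym(\cS)$ with the topology of pointwise convergence, and $K$ is a non-empty compact metrizable space. The action on $K^\cS$ is $(gx)_s=x_{g^{-1}s}$, and on functions it is $gf=f\circ g^{-1}$. For $a\in K$, the constant configuration with value $a$ is written $\mathbf{a}$. It is a fixed point.

Call a function on $K^\cS$ \emph{local} if it is continuous and depends on finitely many coordinates. By the Stone--Weierstrass theorem, local functions are dense in $C(K^\cS)$, hence in every $L^2(\mu)$. For local $f$, the map $g\mapsto gf$ is locally constant on $\Sym(\cS)$. It follows that $G$ and $\cl{G}$ have the same invariant measures, and that for each such measure $\mu$ the unitary representation of $G$ on $L^2(\mu)$ is continuous.

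\subsection{Unitary representations}

We use the same definitions as \cite{Iba}. Given a unitary representation of $G$, a set $Q\subseteq G$ and $\epsilon>0$, a unit vector $u$ is \emph{$(Q,\epsilon)$-invariant} if $\|gu-u\|<\epsilon$ for all $g\in Q$.

\begin{dfn}
\label{dfn:T}
A \emph{Kazhdan pair} for $G$ consists of a non-empty compact set $Q\subseteq G$ and $\epsilon>0$ such that any continuous unitary representation with a $(Q,\epsilon)$-invariant unit vector has a non-zero invariant vector. The group has \emph{Property (T)} if it has a Kazhdan pair.

For a closed subgroup $H$, the pair $(G,H)$ has \emph{Property (T)} if to each $\delta>0$ there correspond a compact set $Q\subseteq G$ and $\epsilon>0$ such that, in any continuous unitary representation of $G$, each $(Q,\epsilon)$-invariant unit vector is at distance at most $\delta$ from an $H$-fixed unit vector.
\end{dfn}

\begin{lem}
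\label{lem:far}
Let $v$ be a unit vector in a unitary representation of $G$ with no non-zero invariant vector. Then some $g\in G$ satisfies $\re\langle gv,v\rangle\leq 1/2$, that is, $\|gv-v\|\geq 1$.
\end{lem}
\begin{proof}
Otherwise $\re\langle w,v\rangle\geq 1/2$ for all $w$ in the closed convex hull of $Gv$. The unique element of least norm in this hull is then a non-zero invariant vector.
\end{proof}

\section{Property (T) and limits of ergodic measures}

\begin{prop}
\label{prop:bauer}
If $G$ has Property (T), then the ergodic measures form a closed subset of $\Minv(K^\cS)$.
\end{prop}
\begin{proof}
Let $(Q,\epsilon)$ be a Kazhdan pair. We claim that $\mu\in\Minv(K^\cS)$ is ergodic if and only if
\begin{equation}
\label{eq:gap}
\epsilon\,\|f-\mu(f)\|_{L^2(\mu)}\leq\sup_{g\in Q}\|gf-f\|_{L^2(\mu)}
\end{equation}
for every local function $f$. If $\mu$ is ergodic, this is the defining property of $(Q,\epsilon)$ applied to $L^2_0(\mu)$. Conversely, both sides of \eqref{eq:gap} are Lipschitz in $f\in L^2(\mu)$. So the inequality extends to all of $L^2(\mu)$, and it forces invariant functions to be constant.

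For a fixed local $f$, the set $\{gf:g\in Q\}$ is finite because $Q$ is compact. Both sides of \eqref{eq:gap} are therefore continuous in $\mu$, and the ergodic measures form an intersection of closed sets.
\end{proof}

\section{Relative Property (T) and almost constant configurations}
\label{sec:gaussian}

In this section $G$ is transitive, and $H$ is the stabilizer of a point $o\in\cS$. Consider the following condition, which does not involve the topology of $G$.
\begin{enumerate}
\item[(A)] For every finite $F\subseteq G$ and every $\eta>0$, some unitary representation of $G$ with no non-zero invariant vector contains an $H$-fixed, $(F,\eta)$-invariant unit vector.
\end{enumerate}
Relative Property (T) enters the proof only through the next lemma.

\begin{lem}
\label{lem:A}
If $(G,H)$ has Property (T) and $G$ does not, then \textup{(A)} holds.
\end{lem}
\begin{proof}
Given $F$ and $\eta$, let $Q$ and $\epsilon$ correspond to $\delta=\eta/3$ in Definition~\ref{dfn:T}. Since $G$ has no Kazhdan pair, some continuous representation with no non-zero invariant vector contains a $(Q\cup F,\min\{\epsilon,\delta\})$-invariant unit vector $u$. Take an $H$-fixed unit vector $v$ with $\|v-u\|\leq\delta$. Then $\|gv-v\|<3\delta=\eta$ for all $g\in F$.
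\end{proof}

For $p\in[0,1]$, let $\beta_p=(1-p)\delta_{\mathbf{0}}+p\,\delta_{\mathbf{1}}\in\Minv(2^\cS)$.

\begin{prop}
\label{prop:gaussian}
If \textup{(A)} holds, then $\beta_p$ is a limit of ergodic measures for some $p\in[1/8,7/8]$.
\end{prop}
\begin{proof}
For $s\in\cS$, define a continuous affine function on $\Minv(2^\cS)$ by
\[
D_s(\nu)=\nu\{z: z_s\neq z_o\}.
\]
Let $\cS_1\subseteq\cS_2\subseteq\cdots$ be finite sets with union $\cS$, and fix $n\geq 1$.

An $H$-fixed unit vector $v$ determines unit vectors $(v_s)_{s\in\cS}$ by the rule $v_{go}=gv$, and angles $\alpha_s=\arccos\re\langle v_s,v\rangle$. By (A) we can choose $v$, in a representation with no non-zero invariant vector, so that
\[
\sum_{s\in\cS_n}\alpha_s<\frac{\pi}{12n}.
\]
By Lemma~\ref{lem:far}, there is $t\in\cS$ with $\alpha_t\geq\pi/3$.

Let $(\xi_s)_{s\in\cS}$ be a centered real Gaussian process with covariance $\re\langle v_s,v_{s'}\rangle$, and let $\nu$ be the law of the indicator function of $\{s:\xi_s>0\}$. The covariance is $G$-invariant, so $\nu\in\Minv(2^\cS)$. Moreover, $D_s(\nu)=\alpha_s/\pi$. Indeed, $(\xi_o,\xi_s)$ is distributed as the pair of scalar products of a standard Gaussian vector in the plane with two unit vectors at angle $\alpha_s$. The signs differ when the direction of the Gaussian vector, which is uniform, falls in one of two opposite arcs of length $\alpha_s$.

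Consequently the continuous affine function
\[
L=D_t-n\sum_{s\in\cS_n}D_s
\]
satisfies $L(\nu)>1/3-1/12=1/4$. By Facts~\ref{fact:simplex} and~\ref{fact:KM}, there is an \emph{ergodic} measure $\nu_n$ with $L(\nu_n)>1/4$. Since each $D_s$ takes values in $[0,1]$, we obtain
\[
D_t(\nu_n)>1/4\qquad\text{and}\qquad D_s(\nu_n)<1/n\quad\text{for all } s\in\cS_n.
\]
By transitivity, the events $\{z_o=1\}$ and $\{z_t=1\}$ have the same $\nu_n$-measure $p_n$. Hence $D_t(\nu_n)\leq 2\min\{p_n,1-p_n\}$, and so $p_n\in[1/8,7/8]$.

At any subsequential limit of $(\nu_n)$, all the functions $D_s$ vanish. Such a limit is carried by $\{\mathbf{0},\mathbf{1}\}$, so it equals $\beta_p$, where $p$ is a subsequential limit of $(p_n)$.
\end{proof}

\section{Ergodic joinings and Poulsen simplices}
\label{sec:joinings}

The following proposition holds for every permutation group, transitive or not.

\begin{prop}
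\label{prop:splice}
Suppose that $\beta_p$ is a limit of ergodic measures for some $0<p<1$. Then the ergodic measures are dense in $\Minv(K^\cS)$.
\end{prop}
\begin{proof}
Let $G$ act diagonally on $Y=2^\cS\times K^\cS\times K^\cS$, and consider the continuous equivariant map
\[
\Phi\colon Y\to K^\cS,\qquad
\Phi(z,x^0,x^1)_s=
\begin{cases}
x^0_s&\text{if } z_s=0,\\
x^1_s&\text{if } z_s=1.
\end{cases}
\]
Take ergodic measures $\nu_n\to\beta_p$, and let $\mu_0,\mu_1\in\Minv(K^\cS)$ be ergodic.

The invariant measures on $Y$ with marginals $\nu_n,\mu_0,\mu_1$ form a compact convex set, which contains the product measure. Let $\theta_n$ be an extreme point of this set. Since the three marginals are extreme, the set is a face of $\Minv(Y)$. So $\theta_n$ is extreme in $\Minv(Y)$, that is, ergodic. After passing to a subsequence, $\theta_n$ converges to an invariant measure $\theta$ with marginals $\beta_p,\mu_0,\mu_1$.

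Conditioning $\theta$ on the invariant events $\{z=\mathbf{0}\}$ and $\{z=\mathbf{1}\}$ gives invariant measures $\rho_0$ and $\rho_1$ with
\[
\theta=(1-p)\rho_0+p\rho_1.
\]
Projecting this identity to the coordinate $x^i$ expresses the extreme point $\mu_i$ as a proper convex combination of two invariant measures, so both of them equal $\mu_i$. In particular, $x^i$ has law $\mu_i$ under $\rho_i$. As $\Phi=x^i$ holds $\rho_i$-almost surely, we get $\Phi_*\rho_i=\mu_i$. Therefore the ergodic measures $\Phi_*\theta_n$ converge to
\[
\Phi_*\theta=(1-p)\mu_0+p\mu_1.
\]

Let $C$ be the closure of the set of ergodic measures on $K^\cS$. By the above and by continuity, $(1-p)C+pC\subseteq C$. This implies that $C$ is convex. Otherwise, $C$ being closed, there would be a non-trivial segment that meets $C$ exactly in its two endpoints, contradicting the inclusion. By Facts~\ref{fact:simplex} and~\ref{fact:KM}, $C=\Minv(K^\cS)$.
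\end{proof}

\section{The dichotomy for transitive groups}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The groups $G$ and $\cl{G}$ have the same simplex of invariant measures. If $H$ is the stabilizer of $o$ in $G$, then $\cl{H}$ is the stabilizer of $o$ in $\cl{G}$, because the condition $go=o$ is clopen. We may thus assume that $G=\cl{G}$ and $H=\cl{H}$.

If $G$ has Property (T), the simplex is Bauer by Proposition~\ref{prop:bauer}. If not, Lemma~\ref{lem:A}, Proposition~\ref{prop:gaussian} and Proposition~\ref{prop:splice}, applied in this order, show that its extreme points are dense. For distinct $a,b\in K$, the invariant measure $\frac12(\delta_{\mathbf{a}}+\delta_{\mathbf{b}})$ is not extreme. Hence the simplex is not a singleton and its set of extreme points is not closed: it is Poulsen and not Bauer.
\end{proof}

In examples it can be quicker to verify (A) directly, as in the main application of \cite{Iba}.

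\begin{example}
Let $m>1$, $\cS=(\bZ/m\bZ)^{\oplus\bN}$ and $G=\cS\rtimes H$, where $H$ is the group of finitely supported permutations of $\bN$. We borrow the representation used in \cite[\S13]{Iba}. Give $2^\bN$ the product measure under which each coordinate $\omega_j$ equals $1$ with probability $q\in(0,1)$. On $L^2(2^\bN)$, let $H$ permute the coordinates and let $s\in\cS$ act as multiplication by $\exp\big(\frac{2\pi i}{m}\sum_j s_j\omega_j\big)$. An invariant vector vanishes on each set $\{\omega_j=1\}$, so it is zero. The constant function $1$ is $H$-fixed, and $\|g1-1\|\to0$ as $q\to0$ for each $g\in G$. Thus (A) holds, and $\Minv(K^\cS)$ is Poulsen whenever $|K|>1$. Property (T) of $\Sym(\bN)$ is not needed.
\end{example}

\appendix

\section{Transitive groups without relative Property (T)}
\label{sec:beyond}

Condition (A) describes the Poulsen case exactly. Its negation is a form of Property (T) for the coset space $G/H$, of the kind known in operator algebras as co-rigidity (see \cite{Popa}).

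\begin{thm}
\label{thm:criterion}
Let $G\leq\Sym(\cS)$ be transitive, let $H$ be the stabilizer of $o\in\cS$, and let $|K|>1$. Then $\Minv(K^\cS)$ is Poulsen if and only if \textup{(A)} holds.
\end{thm}
\begin{proof}
Sufficiency follows from Propositions~\ref{prop:gaussian} and~\ref{prop:splice}. For necessity, choose distinct $a,b\in K$ and ergodic measures $\mu_n\to\frac12(\delta_{\mathbf{a}}+\delta_{\mathbf{b}})$. Let $f(x)=\varphi(x_o)$, where $\varphi\in C(K)$ satisfies $\varphi(a)=1$ and $\varphi(b)=-1$. The space $L^2_0(\mu_n)$ has no non-zero invariant vector, and it contains the $H$-fixed vector $f_n=f-\mu_n(f)$. By weak$^*$ convergence, $\|f_n\|_{L^2(\mu_n)}\to1$ and $\|gf_n-f_n\|_{L^2(\mu_n)}\to0$ for each $g\in G$. Normalizing the $f_n$ gives (A).
\end{proof}

Austin \cite{Austin} asked whether a simplex $\Minv(K^\cS)$ can fail to be either Bauer or Poulsen (see also \cite[\S1]{Iba}). It can, even for a transitive action on an infinite set.

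\begin{prop}
Let $\cS$ be the disjoint union of two copies of $\bZ$. Let $G=\bZ^2\rtimes\bZ/2\bZ$ be generated by the translations of each copy and by the involution $\tau$ that exchanges the copies. If $|K|>1$, then $\Minv(K^\cS)$ is neither Bauer nor Poulsen.
\end{prop}
\begin{proof}
The stabilizer $H$ of a point of the first copy consists of the translations of the second, and $G=H\tau H\cup H\tau H\tau$. So an $H$-fixed unit vector $v$ with $\|\tau v-v\|<1/2$ satisfies $\|gv-v\|<1$ for all $g\in G$. By Lemma~\ref{lem:far}, (A) fails, and by Theorem~\ref{thm:criterion} the simplex is not Poulsen.

Now write $K^\cS=K^\bZ\times K^\bZ$ and fix distinct $a,b\in K$. Let $\mu_n$ be the uniform measure on the shift orbit of the sequence obtained by repeating the word $a^nb^n$. Then $\mu_n\otimes\mu_n$ is the uniform measure on a finite $G$-orbit, so it is ergodic. Since $\mu_n\to\mu=\frac12(\delta_{\mathbf{a}}+\delta_{\mathbf{b}})$, these measures converge to $\mu\otimes\mu$. The limit gives mass $1/4$ to the fixed point $(\mathbf{a},\mathbf{a})$, so it is not ergodic, and the simplex is not Bauer.
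\end{proof}

\end{document}
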